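# Global Solutions, Soliton Resolution, and Perturbations of the Satsuma–Mimura Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper classifies the global $L^2$ solutions of the Satsuma–Mimura (SM) equation with $\delta<0$. With no assumption on sign, size or growth in time, we prove that a solution is global if and only if its initial value is a finite or infinite sum of algebraic solitons. A finite sum separates into solitons of equal height, even if poles collide. For an infinite sum, the poles recede from the real axis and the solution tends to zero in $L^2$. The proof uses an infinite family of Lyapunov functionals. We also linearize the $Hu_{xx}$ perturbation exactly. Under this perturbation an SM soliton has no evolution for any positive time, and no nonzero integrable datum has a global evolution. Suitably modified multi-solitons blow up at a time of order $\epsilon^{-2}$, with an explicit constant.

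## 1 Introduction

Several evolution equations containing the Hilbert transform

$$Hu(x)=\frac1\pi\,\mathrm{p.v.}\int_{\mathbb R}\frac{u(y)}{y-x}\,dy$$

can be linearized by a change of the dependent variable. One of them is the SM equation [1, 2],

$$u_t=\delta\big(u_{xx}-(uHu)_x\big).\tag{1}$$

A polynomial solution of $f_t=\delta f_{xx}$ with zeros $x_j(t)$ in the upper half-plane produces the algebraic soliton solution

$$u(x,t)=\sum_j\frac{2\operatorname{Im}x_j(t)}{|x-x_j(t)|^2}.\tag{2}$$

Yan, Liu, Hu and Zhang [3] described these poles for large time in terms of Hermite zeros. For $\delta<0$, Yan, Hu, Liu and Zhang [4] then showed from the pole system, in the absence of collisions, that the heights $\operatorname{Im}x_j(t)$ converge to their mean. They also considered perturbations by $u_x$, $u_{xx}$ and $Hu_{xx}$. They regarded the last as non-linearizable and treated it by a formal expansion and a short-time computation.

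The analysis in [4] starts from the polynomial ansatz, and so leaves open which other global solutions exist and how they behave. We answer both questions in $L^2$. Every global solution has the form (2), possibly with infinitely many poles, and every $L^2$ datum of this form evolves globally (Theorems 1 and 2). Theorem 3 gives the long-time behavior of all these solutions. Theorems 4 and 5 treat the perturbations.

Reversing time turns (1) into the one-dimensional Keller–Segel equation with logarithmic kernel [5], so we also obtain all ancient $L^2$ solutions of that equation. The Cole–Hopf transformation for complex Burgers equations is well known; see [6], and [7] for complex viscosity. Real ancient solutions of Burgers' equation can be represented through positive solutions of the heat equation [8]. That positivity is unavailable here, and our main step, Lemma 3, replaces it by the absence of zeros in a half-plane. The preservation of zero-free half-planes by the backward heat flow is classical; see de Bruijn [9]. To our knowledge, the converse statement in Theorem 1 is new.

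## 2 Linearization and the structure of global solutions

We treat the SM equation together with its perturbations:

$$u_t=\delta\big(u_{xx}-(uHu)_x\big)+\epsilon_1u_{xx}+\epsilon_2Hu_{xx},\qquad \delta<0,\quad \delta+\epsilon_1<0.\tag{3}$$

A *solution* on $[0,T)$ is a real function $u\in C([0,T);L^2(\mathbb R))$ that satisfies (3) in distributions. It is *global* if $T=\infty$.

Let $\mathbb C_-$ be the open lower half-plane. Its Hardy space $\mathcal H$ consists of the functions $\int_0^\infty a(\xi)e^{-i\xi z}d\xi$ with $a\in L^2(0,\infty)$, and we call $a$ the amplitude. Put

$$\nu=\delta+\epsilon_1-i\epsilon_2,\qquad w=\tfrac12(iu-Hu),\qquad v=\frac{\delta}{\nu}\,w.\tag{4}$$

Then $w\in\mathcal H$, $u=2\operatorname{Im}w$, $Hu=-2\operatorname{Re}w$ and $\|u\|_2^2=2\|w\|_2^2$.

For $\tau>0$ let $K(z,\tau)=(-4\pi\nu\tau)^{-1/2}e^{z^2/(4\nu\tau)}$. Since $\operatorname{Re}\nu<0$, we have $\operatorname{Re}\big((s+iy)^2/\nu\big)\le-cs^2+Cy^2$ for real $s,y$. Hence

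$$\int_{\mathbb R}|K(s+iy,\tau)|\,e^{|s|}\,ds\le Ce^{C(\tau+y^2/\tau)}.\tag{5}$$

In this section, $c$ and $C$ denote positive constants depending only on $\nu$.

**Lemma 1.** Equation (3) is equivalent to

$$v_t=\nu(v_z+v^2)_z,\qquad v\in C([0,T);\mathcal H),\tag{6}$$

and a solution is determined by its initial value. Moreover $v=f_z/f$, where $f$ has no zeros in $\mathbb C_-$ and satisfies $f_t=\nu f_{zz}$ there. For $0\le t<T$, the function $f(\cdot,t)$ extends to an entire function, and

$$f(z,t)=\int_{\operatorname{Im}\zeta=-y}K(z-\zeta,\tau)f(\zeta,t+\tau)\,d\zeta\qquad(y>0,\ \ 0<\tau<T-t).\tag{7}$$

**Proof.** We have $Hw=-iw$ and $uHu=i(w^2-\bar w^2)$. Separating positive and negative frequencies shows that (3) is equivalent to $w_t=\nu w_{xx}+\delta(w^2)_x$, which is (6). The amplitude of $v$ satisfies

$$a_t=-\nu\xi^2a-i\nu\xi\,(a*a),\qquad (a*a)(\xi)=\int_0^\xi a(\eta)a(\xi-\eta)\,d\eta.\tag{8}$$

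For each $R$, this is a closed, locally Lipschitz ordinary differential equation in $L^2(0,R)$. Uniqueness follows. Equation (8) also shows that (6) holds classically in $\mathbb C_-$.

Choose $\Phi$ on $\mathbb C_-\times[0,T)$ with $\Phi_z=v$ and $\Phi_t=\nu(v_z+v^2)$, and put $f=e^\Phi$. Then $f_t=\nu f_{zz}$. On the line $\operatorname{Im}z=-y$, the function $v$ and its $z$-derivatives are bounded, locally uniformly in $t$. Thus $f$ and its $z$-derivatives grow at most exponentially on that line.

For $z$ on the line, integration by parts shows that the right side of (7) is independent of $\tau$. It tends to $f(z,t)$ as $\tau\to0$. It is entire in $z$, and so provides the extension. ∎

The next lemma is a form of the Borel–Carathéodory inequality.

**Lemma 2.** Let $g(z)=\int_1^\infty\gamma(\xi)e^{-i\xi z}d\xi$ with $\gamma\in L^1$, and let $m=\sup_{\mathbb R}\operatorname{Re}g$. Then $m\ge0$, and $|g(x-3i)|\le m/8$ for all real $x$.

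**Proof.** The Riemann–Lebesgue lemma gives $m\ge0$, and the maximum principle gives $\operatorname{Re}g\le m$ in $\mathbb C_-$. For $M>m$, the function $e^{iz}g/(2M-g)$ is bounded and holomorphic in $\mathbb C_-$. Its modulus is at most $1$ on $\mathbb R$, hence also in $\mathbb C_-$. Therefore $|g(x-3i)|\le 2M/(e^3-1)\le M/8$. Let $M\downarrow m$. ∎

**Lemma 3.** If the solution is global, then $f(\cdot,0)$ is of exponential type zero.

**Proof.** Rescale time in (6) so that $|\nu|=1$. It suffices to show that the type is at most $C$ for every global solution. Indeed, applying this bound to the solution $\lambda v(\lambda z,\lambda^2t)$ shows that the original type is at most $C/\lambda$ for all $\lambda>0$.

Replacing $v$ by $v(z-iY,t)$ with $Y$ large does not change the type. We may therefore assume $\int_0^1|a(\xi,0)|\,d\xi\le1/4$.

*Step 1: low frequencies.* The function $V(z,t)=v(z-2it,t)$ has amplitude $\tilde a=e^{-2\xi t}a$, and

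$$\tilde a_t=-(2\xi+\nu\xi^2)\tilde a-i\nu\xi\,(\tilde a*\tilde a).$$

Put $A=\int_0^1|\tilde a|\,d\xi$ and $A_1=\int_0^1\xi|\tilde a|\,d\xi$. On $[0,1]$ we have $\operatorname{Re}(2\xi+\nu\xi^2)\ge\xi$. Writing $\xi=\eta+(\xi-\eta)$ in the convolution term gives

$$A'\le-A_1+2AA_1\quad\text{for almost every }t.$$

The function $A$ is locally Lipschitz and $A(0)\le1/4$, so $A(t)\le1/4$ for all $t$.

*Step 2: splitting of $\log f$.* Define

$$g(z,t)=\int_1^\infty\frac i\xi\,\tilde a(\xi,t)e^{-i\xi z}d\xi,\qquad P(z,t)=\Phi(z-2it,t)-g(z,t).$$

Then $F(z,t):=f(z-2it,t)=e^{P+g}$. The time derivative of $\Phi(z-2it,t)$ is $\nu(V_z+V^2)-2iV$, whose amplitude is

$$-i(\nu\xi+2)\tilde a+\nu\,\tilde a*\tilde a=\frac i\xi\,\tilde a_t .$$

Consequently $P_z$ and $P_t$ contain only frequencies $0\le\xi\le1$, and

$$|P_z|\le A\le1,\qquad |P_t|\le3A+A^2\le1\qquad(\operatorname{Im}z\le0,\ t>0).\tag{9}$$

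*Step 3: high frequencies.* Let $m(t)=\sup_{x\in\mathbb R}\operatorname{Re}g(x,t)$. By the Cauchy–Schwarz inequality, $|g|\le\|a(\cdot,t)\|_2$, so $m$ is locally bounded. For $t>0$ and $0<\tau\le1$, formula (7) gives

$$F(x,t)=\int_{\mathbb R}K\big(x-x'+i(3+2\tau),\tau\big)\,F(x'-3i,t+\tau)\,dx'.$$

By Lemma 2 and (9),

$$|F(x'-3i,t+\tau)|\le\exp\Big(\operatorname{Re}P(x,t)+|x-x'|+4+\tfrac18m(t+\tau)\Big).$$

Divide by $|e^{P(x,t)}|$ and use (5). This yields

$$m(t)\le\tfrac18\,m(t+\tau)+C/\tau.$$

Applying this inequality successively with $\tau=1,\frac12,\frac14,\dots$ gives

$$m(t)\le C\sum_{k=0}^{n-1}4^{-k}+8^{-n}\sup_{[t,t+2]}m.$$

Letting $n\to\infty$, we obtain $m(t)\le 4C/3$ for all $t>0$.

*Step 4: return to $t=0$.* By Step 3 and (9), $|F(x,t)|\le Me^{|x|+t}$ for real $x$, where $M$ depends on the solution but not on $x$ or $t$. For $|z|\ge1$, take $t=|z|$ in the identity

$$f(z,0)=\int_{\mathbb R}K(z-x'+2it,t)F(x',t)\,dx'.$$

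Since $|\operatorname{Im}z+2t|\le3t$, estimate (5) gives $|f(z,0)|\le CMe^{C|z|}$. ∎

Consider a family $(x_j)$ in the open upper half-plane, which may be empty, finite or countably infinite, and may contain repetitions. We call it *admissible* if

$$\mathcal E:=\sum_{j,k}\frac{\operatorname{Im}x_j+\operatorname{Im}x_k}{|x_j-\bar x_k|^2}<\infty.\tag{10}$$

An infinite example is $x_j=ij^3$. By the convolution identity for Poisson kernels, the sum (2) has squared $L^2$ norm $4\pi\mathcal E$. Admissibility therefore means exactly that this sum is in $L^2$.

The diagonal terms of (10) give

$$\sum_j\frac1{|x_j|}\le\sum_j\frac1{\operatorname{Im}x_j}\le2\mathcal E.\tag{11}$$

In particular, only finitely many points lie below any given height.

**Theorem 1.** Let $u$ be a global solution of (3). For every $t\ge0$ there is an admissible family $(x_j(t))$ such that

$$f(z,t)=f(0,t)\prod_j\Big(1-\frac z{x_j(t)}\Big),\qquad u(x,t)=2\operatorname{Im}\Big(\frac\nu\delta\sum_j\frac1{x-x_j(t)}\Big).$$

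**Proof.** By time translation we may take $t=0$. The boundary value of $v=f'/f$ is in $L^2$, so $f$ has no real zeros, and

$$\log|f(x)|\le\log|f(0)|+\|v\|_2\,|x|^{1/2}\qquad(x\in\mathbb R).$$

In the half-plane $\pm\operatorname{Im}z\ge0$, consider $f(z)\exp\big(-\sqrt2\,\|v\|_2(\mp iz)^{1/2}\big)$. This function is bounded on $\mathbb R$, and it is of exponential type zero by Lemma 3. By the Phragmén–Lindelöf theorem [10], it is bounded.

Thus $f$ has order at most $1/2$, and Hadamard's theorem gives the product formula. All zeros lie in the open upper half-plane. Logarithmic differentiation gives $v=\sum_j(z-x_j)^{-1}$, and the family is admissible because $\operatorname{Im}v\in L^2$. ∎

## 3 Properties of the finite and infinite pole systems

We now consider (1) with $\delta<0$, so that $\nu=\delta$ and $u=2\operatorname{Im}v$. In the proofs we rescale time so that $\delta=-1$.

For an entire function $G$ of exponential type and $t\in\mathbb C$, put

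$$S_tG(z)=\sum_{k\ge0}\frac{(-t)^k}{k!}G^{(2k)}(z)=\mathbb E\,G\big(z+\sqrt{-2t}\,X\big),\tag{12}$$

where $X$ is a standard normal variable. These operators form a group and preserve the degrees of polynomials. The series also gives

$$S_t\big((z-a)G\big)=(z-a)S_tG-2t(S_tG)'.\tag{13}$$

The first two terms of the following expansion are those of [3, 4]. We need a remainder that is uniform in complex time.

**Lemma 4.** Let $q$ be a polynomial of degree $N\ge2$ whose zeros $x_j(0)$ have mean $x_*$, and put $Q=\sum_j(x_j(0)-x_*)^2$. Let $\alpha_1<\dots<\alpha_N$ be the zeros of the probabilists' Hermite polynomial $\mathrm{He}_N$. For complex $s$ of large modulus, the zeros of $S_{s^2/2}\,q$ are simple and equal to

$$\alpha_js+x_*+\frac{Q\,\alpha_j}{2N(N-1)\,s}+O(|s|^{-2}).\tag{14}$$

**Proof.** Take $q$ monic, so that $q(x_*+h)=h^N-\frac Q2h^{N-2}+\cdots$. Then

$$s^{-N}(S_{s^2/2}\,q)(x_*+s\alpha)=\mathrm{He}_N(\alpha)-\frac Q{2s^2}\mathrm{He}_{N-2}(\alpha)+O(s^{-3}).$$

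Apply the holomorphic implicit function theorem in the variable $1/s$. The coefficient follows from $\mathrm{He}_N'=N\,\mathrm{He}_{N-1}$ and $(N-1)\mathrm{He}_{N-2}(\alpha_j)=\alpha_j\mathrm{He}_{N-1}(\alpha_j)$. ∎

The next lemma extends the monotonicity of the extreme heights in [4, Lemma 2].

**Lemma 5.** Let $q\not\equiv0$ be any polynomial, and let $x_j(t)$ be the zeros of $S_tq$. For every convex $\psi:\mathbb R\to\mathbb R$, the sum $\sum_j\psi(\operatorname{Im}x_j(t))$ is non-increasing for $t\ge0$. In particular, $\min_j\operatorname{Im}x_j(t)$ is non-decreasing.

**Proof.** We may assume that $\deg q\ge2$ and, by approximation, that $\psi$ is smooth. The discriminant of $S_tq$ is a polynomial in $t$, and it is nonzero by Lemma 4. Collisions therefore occur at only finitely many times.

Between these times, $\dot x_j=2\sum_{k\ne j}(x_j-x_k)^{-1}$. Writing $b_j=\operatorname{Im}x_j$, we get

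$$\frac d{dt}\sum_j\psi(b_j)=-2\sum_{j<k}\frac{(\psi'(b_j)-\psi'(b_k))(b_j-b_k)}{|x_j-x_k|^2}\le0.$$

The sum is continuous across collisions. For the last assertion, take $\psi(s)=(b-s)_+$ with $b$ the lowest height at the earlier time. ∎

Applying Lemma 5 to the points where $v$ takes a prescribed value produces Lyapunov functionals for $u$.

**Lemma 6.** Let $u$ be a solution (2) of (1) with finitely many poles. If $\psi:[0,\infty)\to[0,\infty)$ is convex and $\psi(0)=0$, then $\int_{\mathbb R}\psi(u(x,t))\,dx$ is non-increasing.

**Proof.** We may assume $u\ne0$. Extend $\psi$ by zero to the negative axis. By shifting and mollifying, $\psi$ is an increasing limit of smooth convex functions, each vanishing on some $(-\infty,r]$ with $r>0$. It suffices to treat such functions.

Since $v\to0$ at infinity, $\varphi=\psi(2\operatorname{Im}v)$ has compact support in the closed lower half-plane. Green's formula and the change of variable $c=v(z,t)$ give Stanton's formula [11]:

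$$\int_{\mathbb R}\psi(u)\,dx=\iint_{\mathbb C_-}|\operatorname{Im}z|\,\Delta\varphi\,dA(z)=4\iint_{\mathbb C}\psi''(2\operatorname{Im}c)\,\mathcal N_t(c)\,dA(c).$$

Here $\mathcal N_t(c)$ is the sum of $|\operatorname{Im}z|$ over the solutions $z\in\mathbb C_-$ of $v(z,t)=c$, counted with multiplicity.

These solutions are the zeros of $f_z-cf$ in $\mathbb C_-$. This polynomial solves the same heat equation as $f$. Lemma 5, with the convex function $s\mapsto(-s)_+$, shows that $\mathcal N_t(c)$ is non-increasing for every $c$. Since $\psi''\ge0$, the claim follows. ∎

**Theorem 2.** Let $\delta<0$. A real datum in $L^2$ generates a global solution of (1) if and only if it has the form (2) with an admissible family of poles. The solution is then unique and smooth. It keeps the form (2), with a constant number $N\in\{0,1,\dots,\infty\}$ of poles.

The lowest height $\min_j\operatorname{Im}x_j(t)$ is non-decreasing. For every $B>0$ and every $\psi$ as in Lemma 6, the quantities

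$$\sum_j\big(B-\operatorname{Im}x_j(t)\big)_+\qquad\text{and}\qquad\int_{\mathbb R}\psi(u(x,t))\,dx\tag{15}$$

are non-increasing.

**Proof.** Necessity is Theorem 1, and uniqueness is part of Lemma 1.

Conversely, let $(x_j)$ be nonempty and admissible, and put $b=\min_j\operatorname{Im}x_j>0$. Let $G=\prod_j(1-z/x_j)$, with partial products $G_n$. By (11), all these functions are bounded by $e^{2\mathcal E|z|}$. By (12), $S_tG_n\to S_tG$ locally uniformly.

Since $S_t$ is invertible, $S_tG\not\equiv0$. Lemma 5 and Hurwitz's theorem show that $S_tG$ has no zeros in $\operatorname{Im}z<b$ for $t\ge0$. Hence $v=(S_tG)'/S_tG$ is a smooth solution of Burgers' equation in that region.

Replacing $x_j$ by $x_j-ib/2$ multiplies $\mathcal E$ by at most $4$. Apply Lemma 6 with $\psi(s)=s^2$ to the polynomials $G_n(z+ib/2)$, and then use Fatou's lemma. It follows that $v(\cdot+ib/2,t)$ is bounded in $\mathcal H$, uniformly for $t\ge0$.

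Thus $v(\cdot,t)$ is bounded in every Sobolev space on $\mathbb R$, and by the equation so is $v_t$. Therefore $v\in C([0,\infty);\mathcal H)$, and $u=2\operatorname{Im}v$ is a global solution.

By Theorem 1, $u$ keeps the form (2). The number of poles is constant, because $S_tG$ is a polynomial of degree $N$ exactly when $G$ is.

It remains to prove monotonicity. At $t=0$, the quantities (15) for $G_n$ are at most those for $G$. The inequalities of Lemmas 5 and 6 between times $0$ and $t$ therefore pass to the limit, by Hurwitz's theorem and Fatou's lemma. Uniqueness allows us to restart this argument at any time. ∎

Each pole carries mass $2\pi$. Hence *the global solutions with integrable initial value are exactly the algebraic $N$-solitons*. Every global solution is nonnegative, and no nonzero Schwartz datum evolves globally.

To study infinitely many poles, call $G$ an *infinite admissible product* if it is a nonzero multiple of $\prod_j(1-z/x_j)$ for an infinite admissible family. By Theorems 1 and 2, $S_t$ preserves this class for $t\ge0$. Let $\beta(G)\in(0,\infty]$ be the limit, as $t\to\infty$, of the lowest height of a zero of $S_tG$.

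The next lemma shows that an added zero is lifted by a fixed fraction of its distance to the others. The equation $z-2t\omega=a$ in its proof is analogous to the subordination relation for free convolution with a semicircle law [12].

**Lemma 7.** Let $G$ be an infinite admissible product. Suppose that $0<b\le\operatorname{Im}a$ and $b<B\le\beta(G)$, with $B$ finite. Then

$$\beta\big((z-a)G\big)\ge b+\frac{B-b}9.$$

**Proof.** By continuity in $B$ we may assume $B<\beta(G)$. Suppose that the conclusion fails. For every large $t$, the zeros $y_k$ of $G_t=S_tG$ satisfy $\operatorname{Im}y_k\ge B$, while the function (13) has a zero $z$ with $\operatorname{Im}z\le b+(B-b)/9$. Put

$$\omega=\frac{G_t'(z)}{G_t(z)}=\sum_k\frac1{z-y_k},\qquad\sigma=\sum_k\frac1{|z-y_k|^2}.$$

By (13), $z-2t\omega=a$. Taking imaginary parts gives

$$2t\sigma\cdot\tfrac89(B-b)\le2t\operatorname{Im}\omega=\operatorname{Im}z-\operatorname{Im}a\le\tfrac19(B-b).$$

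Thus $t\sigma\le1/16$. Now write

$$G_t(z+h)=G_t(z)e^{\omega h}R(h),\qquad R(h)=\prod_k\Big(1+\frac h{z-y_k}\Big)e^{-h/(z-y_k)}.$$

The derivative of $(1+\zeta)e^{-\zeta}$ has modulus at most $re^r\le2re^{r^2}$, where $r=|\zeta|$. Hence $|(1+\zeta)e^{-\zeta}-1|\le e^{|\zeta|^2}-1$, and

$$|R(h)-1|\le e^{\sigma|h|^2}-1.$$

We recover $G=S_{-t}G_t$ from (12). Shifting the Gaussian contour by $\sqrt{2t}\,\omega$, which is allowed because $R$ is of exponential type, gives

$$G(a+h)=\mathbb E\,G_t\big(z-2t\omega+h+\sqrt{2t}X\big)=G_t(z)\,e^{\omega h-t\omega^2}\,\mathbb E\,R\big(h+\sqrt{2t}X\big).$$

For $|h|\le\sqrt t$,

$$\big|\mathbb E\,R(h+\sqrt{2t}X)-1\big|\le\mathbb E\,e^{1/8+X^2/4}-1=\sqrt2\,e^{1/8}-1<1.$$

So $G$ has no zero within distance $\sqrt t$ of $a$. This is false for large $t$. ∎

**Theorem 3.** Let $\delta<0$, and let $u$ be a nonzero global solution of (1) with $N$ poles.

(i) Suppose $N<\infty$. Let $x_*$ be the mean of the initial poles and let $L=\operatorname{Im}x_*$. Then $\operatorname{Im}x_j(t)=L+O(t^{-1/2})$, and for $1\le p\le\infty$,

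$$\Big\|u(x,t)-\sum_{j=1}^N\frac{2L}{\big(x-\operatorname{Re}x_*-\alpha_j\sqrt{-2\delta t}\,\big)^2+L^2}\Big\|_{L^p_x}=O(t^{-1/2}).$$

(ii) Suppose $N=\infty$. Then $\min_j\operatorname{Im}x_j(t)\to\infty$, and $\|u(\cdot,t)\|_p\to0$ for $2\le p\le\infty$.

**Proof.** (i) For $N=1$ the solution is stationary and $\alpha_1=0$. For $N\ge2$, use (14) with $s=\sqrt{-2\delta t}$. The estimate follows because $\zeta\mapsto2\operatorname{Im}\zeta/|x-\zeta|^2$ is Lipschitz from $\{\operatorname{Im}\zeta\ge L/2\}$ into $L^1\cap L^\infty$.

(ii) Let $b(t)=\min_j\operatorname{Im}x_j(t)$, and suppose that its limit $\beta$ is finite. By the monotonicity of (15), the number of poles below height $\beta+1$ never exceeds

$$n_0=\sum_j\big(\beta+2-\operatorname{Im}x_j(0)\big)_+<\infty.$$

Fix $t_0$ and factor these poles out:

$$f(z,t_0)=(z-a_1)\cdots(z-a_n)\,G(z),\qquad n\le n_0.$$

Here $G$ is an infinite admissible product with $\beta(G)\ge\beta+1$. Restore the factors one at a time, applying Lemma 7 with $b=b(t_0)$. This gives

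$$\beta\ge b(t_0)+9^{-n}\big(\beta+1-b(t_0)\big)\ge b(t_0)+9^{-n_0}.$$

Letting $t_0\to\infty$ yields a contradiction. Hence $b(t)\to\infty$.

Formula (2) implies $|u_x|\le u/b(t)$, and so $u(x',t)\ge u(x,t)e^{-|x-x'|/b(t)}$. Squaring, integrating in $x'$ and using (15), we obtain

$$\|u(\cdot,t)\|_\infty\le b(t)^{-1/2}\|u(\cdot,0)\|_2\longrightarrow0.$$

Finally,

$$\|u(\cdot,t)\|_2^2=2\int_0^\infty\!\!\int_{\mathbb R}\big(u(x,t)-\lambda\big)_+\,dx\,d\lambda.$$

For each $\lambda>0$, the inner integral is non-increasing in $t$ and vanishes for large $t$. Dominated convergence gives $\|u(\cdot,t)\|_2\to0$, and interpolation gives the remaining values of $p$. ∎

By (14), the rate $t^{-1/2}$ for the heights in (i) is attained whenever $\operatorname{Im}Q\ne0$.

## 4 Perturbations of the Satsuma–Mimura equation

Lemma 1 already imposes a strong restriction on data that can evolve at all.

**Theorem 4.** Let the initial value be a nonzero sum (2) with admissible poles. If (3) has a solution on $[0,T)$ for some $T>0$, then $m\delta/\nu$ is a positive integer for every pole multiplicity $m$. In particular, there is no solution on any time interval if $\epsilon_2\ne0$, or if $\epsilon_2=0$ and $\epsilon_1\ne0$ is sufficiently small.

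**Proof.** By (4), $v(z,0)=(\delta/\nu)\sum_j(z-x_j)^{-1}$. By Lemma 1, this is the logarithmic derivative of an entire function. Its residues are therefore positive integers. ∎

### 4.1 The $u_x$ and $u_{xx}$ perturbations

As observed in [4], a term $\epsilon u_x$ is removed by passing to the variable $x+\epsilon t$. All our results hold in that moving frame.

For the term $\epsilon u_{xx}$ with $\delta+\epsilon<0$, put $u=(1+\epsilon/\delta)U$. Then $U$ solves (1) with parameter $\delta+\epsilon$, so Theorems 2 and 3 describe all global solutions and their asymptotics. Each soliton now has mass $2\pi(1+\epsilon/\delta)$. This amplitude factor should be included in the profile given in [4, Eq. (70)].

### 4.2 The $Hu_{xx}$ perturbation

Now let $\epsilon_1=0$ and $\epsilon_2=\epsilon\ne0$. By Lemma 1, the equation is linearized by

$$u=2\operatorname{Im}\Big(\frac\nu\delta\,\frac{f_x}f\Big),\qquad f_t=\nu f_{xx},\qquad\nu=\delta-i\epsilon.\tag{16}$$

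Let $U$ be an $N$-soliton of (1) with initial polynomial $q$. Taking $f=S_{-\nu t}\,q$ in (16) gives an exact rational solution $u^\epsilon$, valid while the zeros of $f$ remain in the upper half-plane. Its initial value is

$$u^\epsilon(\cdot,0)=U(\cdot,0)+\frac\epsilon\delta\,HU(\cdot,0).$$

**Theorem 5.** Let $\delta<0$ and $\epsilon\neq0$.

(i) If $N=1$, then $u^\epsilon$ is stationary. If $2\le N<\infty$, then $\|u^\epsilon(\cdot,t)\|_2$ blows up at a finite time $T_\epsilon$. For fixed $q$, with $L$ the mean height of its zeros,

$$T_\epsilon=\frac{2|\delta|L^2}{\alpha_N^2\,\epsilon^2}\big(1+O(|\epsilon|)\big)\qquad(\epsilon\to0).$$

(ii) The only global solution with integrable initial value is $u=0$.

**Proof.** (i) A polynomial of degree one is fixed by $S_t$. Let $N\ge2$, and put

$$\kappa=\big|\operatorname{Im}\sqrt{-2\nu}\,\big|>0,\qquad\text{so that}\qquad\kappa=\frac{|\epsilon|}{\sqrt{2|\delta|}}\big(1+O(\epsilon^2)\big).$$

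Since $\alpha_1=-\alpha_N$, Lemma 4 with $s=\sqrt{-2\nu t}$ gives

$$\min_j\operatorname{Im}x_j(t)=L-\alpha_N\kappa\sqrt t+O(t^{-1/2})\qquad(t\ge t_0).\tag{17}$$

Here $t_0$ and the implied constant are independent of $\epsilon$, because $|\nu|\ge|\delta|$. A zero therefore reaches the real axis at a first time $T_\epsilon<\infty$. By (11),

$$\|v\|_2^2=2\pi\mathcal E\ge\pi\sum_j\frac1{\operatorname{Im}x_j(t)}\longrightarrow\infty\qquad(t\uparrow T_\epsilon).$$

Enlarge $t_0$ so that the error in (17) is at most $L/2$. By Lemma 5 and the continuity of zeros, $T_\epsilon>t_0$ for small $\epsilon$. Then (17) gives $\alpha_N\kappa\sqrt{T_\epsilon}\ge L/2$, so the error at $t=T_\epsilon$ is $O(|\epsilon|)$. Hence $\alpha_N\kappa\sqrt{T_\epsilon}=L+O(|\epsilon|)$, as claimed.

(ii) For $z\in\mathbb C_-$ we have $w(z,0)=\frac1{2\pi}\int u(x,0)(z-x)^{-1}dx$. By Theorem 1 and dominated convergence,

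$$\frac\nu\delta\sum_j\frac y{y-ix_j(0)}=-iy\,w(-iy,0)\longrightarrow\frac1{2\pi}\int_{\mathbb R}u(x,0)\,dx\qquad(y\to+\infty).$$

Each term of the sum has positive real part and tends to $1$. The number $N$ of poles is therefore finite, and $N\nu/\delta$ is real. Since $\nu$ is not real, $N=0$. ∎

We finally return to the first-order equation derived in [4]:

$$\partial_tu_1=\delta\big(\partial_x^2u_1-(UHu_1+u_1HU)_x\big)+HU_{xx}.\tag{18}$$

**Proposition 1.** Let $\delta<0$, and let $U$ be an $N$-soliton with $1\le N<\infty$. Then

$$u_1=\delta^{-1}H(U+tU_t)$$

solves (18). For every $T>0$, equation (18) has no solution in $C([0,T);L^2)$ with $u_1(\cdot,0)=0$.

**Proof.** Write $U=2\operatorname{Im}W$, where $W=f_z/f$ and $f$ is a polynomial solution of $f_t=\delta f_{zz}$. For $w_1=\frac12(iu_1-Hu_1)$, equation (18) becomes

$$\mathcal Lw_1=-iW_{zz},\qquad\mathcal Lh:=h_t-\delta(h_z+2Wh)_z.$$

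We have $\mathcal LW=-\delta(W^2)_z$ and $\mathcal L(tW_t)=W_t$. Hence $w_1=-i(W+tW_t)/\delta$ is a solution, which gives the stated formula.

Suppose there were also a solution with zero initial value. The difference $h$ would satisfy $\mathcal Lh=0$ and $h(\cdot,0)=-iW(\cdot,0)/\delta$. Choose $\Psi$ on $\mathbb C_-\times[0,T)$ with $\Psi_z=h$ and $\Psi_t=\delta(h_z+2Wh)$.

Then $G=f\Psi$ solves $G_t=\delta G_{zz}$. It grows at most polynomially on horizontal lines in $\mathbb C_-$, as do its $z$-derivatives. The proof of (7) shows that $G(\cdot,0)$ is entire. Thus $h(\cdot,0)=(G/f)_z$ has only zero residues, whereas $W(\cdot,0)$ has nonzero residues. This is a contradiction. ∎

## 5 Conclusion

For $\delta<0$, the global $L^2$ solutions of the SM equation are exactly the sums of algebraic solitons satisfying (10). Finite sums separate into solitons of equal height, and infinite sums tend to zero. The $Hu_{xx}$ perturbation is linearized by a heat equation with complex diffusivity. It changes the permitted residue at each pole, so unmodified SM solitons cannot evolve under it. It also tilts the line along which the poles separate, which forces finite multi-solitons to blow up.

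One question remains open. Theorem 1 shows that every global solution of the $Hu_{xx}$-perturbed equation is a sum of poles, and Theorem 5 settles finite sums and integrable data. We have not decided whether that equation has global solutions with infinitely many poles.
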